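# Free cumulants with products as entries, in every order and every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arizmendi, Muñoz George and Sigarreta expressed third order free cumulants of products through the cumulants of the factors. We prove this formula in every order and extend it to every genus. We also prove its real (orthogonal) analogue in every order and genus, and an exact finite-size formula for arbitrary contractions of random tensors. As an application, we determine exactly which cumulants of a power of a GUE variable vanish.

## 1. Introduction

### 1.1 Notation

Permutations are composed from right to left. For a partition or permutation $x$ of $[n]=\{1,\dots,n\}$, let $\#x$ be its number of blocks or cycles, and let $|x|=n-\#x$. In joins and inequalities, a permutation stands for its partition into cycles. The one-block partition is $1_n$.

A *partitioned permutation* is a pair $(V,\pi)$ with $\pi\in S_n$ and $V\ge\pi$ a partition. These pairs form the set $PS(n)$. The *length* of $(V,\pi)$ is
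$$|(V,\pi)|=2|V|-|\pi|=n+\#\pi-2\#V .$$
For $\gamma\in S_n$ define the *defect*
$$
\begin{aligned}
\delta(V,\pi;\gamma)&=|(V,\pi)|+|\pi^{-1}\gamma|-|(V\vee\gamma,\gamma)|\\
&=n+\#\pi-\#\gamma-\#(\pi^{-1}\gamma)-2\#V+2\#(V\vee\gamma).
\end{aligned}\tag{1}
$$
The non-crossing partitioned permutations of [CMSS] form the set
$$PS_{NC}(\gamma)=\{(V,\pi): V\vee\gamma=1_n,\ \delta(V,\pi;\gamma)=0\}.$$

Let $\gamma_{m_1,\dots,m_r}$ be the permutation whose cycles are consecutive intervals of lengths $m_1,\dots,m_r$. With $m=\sum m_i$, the free cumulants of *order* $r$ are $\kappa_{m_1,\dots,m_r}=\kappa(1_m,\gamma_{m_1,\dots,m_r})$. Their definition is recalled in Section 2.

Now cut $[n]$ into consecutive nonempty intervals $T_1,\dots,T_m$. Given algebra elements $a_1,\dots,a_n$, put
$$A_j=\prod_{i\in T_j}a_i,\qquad f_j=\min T_j,\qquad e_j=\max T_j,\qquad E=\{e_1,\dots,e_m\},$$
with products taken in increasing order. For $\tau\in S_m$, define $\hat\tau\in S_n$ by
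$$\hat\tau(i)=i+1\quad(i\notin E),\qquad \hat\tau(e_j)=f_{\tau(j)}.$$
For a partition $W$ of $[m]$, let $\hat W$ be the partition of $[n]$ obtained by replacing each $j$ by $T_j$. A permutation *separates* $E$ if none of its cycles contains two points of $E$.

### 1.2 Previous results

The problem is to express the cumulants of $A_1,\dots,A_m$ through those of $a_1,\dots,a_n$, without any independence assumption. It has been solved in the following cases:

- classical cumulants, by Leonov and Shiryaev [LS];
- first order free cumulants, by Krawczyk and Speicher [KS];
- second order, by Mingo, Speicher and Tan [MST], who introduced the separation condition;
- third order, by Arizmendi, Muñoz George and Sigarreta [AMS, Theorem 1.1];
- first order real infinitesimal cumulants, by Cébron and Mingo [CM].

To my knowledge, order three is the highest order previously treated.

A related literature concerns products of *free* or *independent* factors. See [CMSS] for all orders, [MP, ALS] for explicit second order formulas, and [BL] for tensors.

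### 1.3 New results

**Theorem 1 (every order).** *Let $r\ge1$, $m=m_1+\dots+m_r$ and $\tau=\gamma_{m_1,\dots,m_r}$. In any non-commutative probability space of order $r$,*
$$
\kappa_{m_1,\dots,m_r}(A_1,\dots,A_m)=\sum_{\substack{(V,\pi)\in PS_{NC}(\hat\tau)\\ \pi^{-1}\hat\tau\text{ separates }E}}\kappa(V,\pi)[a_1,\dots,a_n].
$$

The case $r=3$ is the main theorem of [AMS].

Theorem 1 is the constant term of an identity for the all-genus ("surfaced") free cumulants of Borot, Charbonnier, Garcia-Failde, Leid and Shadrin [BCGLS]. These are power series in a variable $\hbar$, which equals $1/N$ for $N\times N$ matrices.

**Theorem 2 (every order and genus).** *For every $(W,\tau)\in PS(m)$, the all-genus cumulants satisfy*
$$
\kappa(W,\tau)[A]=\sum_{\substack{(V,\pi)\in PS(n),\ V\vee\hat\tau=\hat W\\ \pi^{-1}\hat\tau\text{ separates }E}}\hbar^{\delta(V,\pi;\hat\tau)}\,\kappa(V,\pi)[a].\tag{2}
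$$

We prove three further theorems.

- **Theorem 3** is an exact finite-size formula for arbitrary contractions of dependent random tensors. It covers products, transposes, partial traces and tensor products, for the unitary, orthogonal and permutation groups.
- **Theorem 4** is the real analogue of (2), in every order and every genus.
- **Theorem 5** concerns a GUE variable $s$. The genus $g$ cumulant $\kappa^{(g)}_{m_1,\dots,m_r}(s^d,\dots,s^d)$ is nonzero exactly when $dm$ is even and $2g-2+r\le m(d-2)/2$.

We also extend the results of [AMS] on $R$-diagonal elements to every order and genus.

The proofs in [MST, AMS] treat the types of non-crossing partitioned permutations one at a time, and the number of types grows with the order. We keep their idea of restricting $\pi^{-1}\hat\tau$ to $E$, but apply it to all of $PS(n)$. The new point is that the defect is additive under this restriction (Lemma 3.1). This removes the case analysis.

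## 2. Moments and cumulants

An *$\hbar$-space* is a complex algebra $\mathcal A$ with symmetric multilinear maps $\varphi_r:\mathcal A^r\to\mathbb C[[\hbar]]$, $r\ge1$, that are tracial in each argument. The model is
$$\varphi_r(x_1,\dots,x_r)=N^{r-2}k_r(\operatorname{Tr}x_1,\dots,\operatorname{Tr}x_r),\qquad \hbar=1/N,$$
where $k_r$ is the classical cumulant.

For a cycle $c=(i_1,\dots,i_k)$ write $a_c=a_{i_1}\cdots a_{i_k}$. For $(U,\gamma)\in PS(n)$ put
$$\varphi(U,\gamma)[a]=\prod_{B\in U}\varphi_{\#(\gamma|_B)}\big(a_c: c\text{ a cycle of }\gamma|_B\big).$$

**Lemma 2.1.** *The defect is a nonnegative even integer.*

*Proof.* Rewrite (1) as
$$
\begin{aligned}
\delta(V,\pi;\gamma)={}&\big[n+2\#(\pi\vee\gamma)-\#\pi-\#\gamma-\#(\pi^{-1}\gamma)\big]\\
&+2\big[\#\pi-\#V-\#(\pi\vee\gamma)+\#(V\vee\gamma)\big].
\end{aligned}\tag{3}
$$
By Euler's formula, the first bracket is twice the total genus of the hypermap $(\pi,\gamma)$.

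For the second bracket, form a bipartite graph whose vertices are the blocks of $V$ and the blocks of $\pi\vee\gamma$. Each cycle of $\pi$ gives an edge joining the two blocks that contain it. This graph has $\#(V\vee\gamma)$ components. The second bracket is therefore its cycle rank, which is nonnegative. ∎

The *cumulants* are defined by the linear system
$$
\varphi(U,\gamma)[a]=\sum_{\substack{(V,\pi)\in PS(n)\\ V\vee\gamma=U}}\hbar^{\delta(V,\pi;\gamma)}\kappa(V,\pi)[a],\qquad (U,\gamma)\in PS(n).\tag{4}
$$

**Lemma 2.2.** *The system (4) has a unique solution.*

*Proof.* A term of defect zero has $|(V,\pi)|=|(U,\gamma)|-|\pi^{-1}\gamma|$. So either $(V,\pi)=(U,\gamma)$, or $(V,\pi)$ has strictly smaller length. The matrix of the system is thus unitriangular modulo $\hbar$, hence invertible over $\mathbb C[[\hbar]]$. ∎

By uniqueness, the cumulants are multilinear and invariant under relabelling. They are also multiplicative over the blocks of $V$. Indeed, for a fixed partition $V_0$, the equations with $U\le V_0$ form the tensor product of the systems attached to the blocks of $V_0$.

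At $\hbar=0$, (4) is the definition of higher order free cumulants in [CMSS, Definition 7.4]. After multiplication by $\hbar^{|(U,\gamma)|}$, the full relation (4) is the extended convolution with $\zeta_\hbar$ used in [BCGLS]. The coefficient $\kappa^{(g)}$ of $\hbar^{2g}$ in $\kappa$ is the cumulant of *genus* $g$.

**Remark 2.3.** If $(V,\pi)\in PS_{NC}(\gamma)$ and $\#\gamma=r$, the second bracket of (3) vanishes, so $\#\pi-\#V\le r-1$. Thus at $\hbar=0$, both Theorem 1 and the relations defining cumulants of order $r$ involve only orders at most $r$. A space given only up to order $r$ may therefore be extended by setting $\varphi_k=0$ for $k>r$.

## 3. Proof of Theorems 1 and 2

Let $\eta=\widehat{\mathrm{id}}$, the permutation whose cycles are the intervals $T_j$.

For $\sigma\in S_n$, define the *first-return permutation* $\sigma_E\in S_m$ by letting $e_{\sigma_E(j)}$ be the first point of $E$ among $\sigma(e_j),\sigma^2(e_j),\dots$. The cycles of $\sigma_E$ correspond to the cycles of $\sigma$ that meet $E$. In particular, $\sigma$ separates $E$ if and only if $\sigma_E=\mathrm{id}$.

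Define the *contraction* $C(V,\pi)=(W,\theta)$ of $(V,\pi)\in PS(n)$ by
$$\hat W=V\vee\eta,\qquad \theta^{-1}=(\pi^{-1}\eta)_E.$$
Let $\ell(\pi)$ be the number of cycles of $\pi^{-1}\eta$ that avoid $E$.

**Lemma 3.1.** *Let $C(V,\pi)=(W,\theta)$, and let $\tau\in S_m$ be arbitrary. Then:*

*(a) $(\pi^{-1}\hat\tau)_E=\theta^{-1}\tau$ and $\#(\pi^{-1}\hat\tau)=\#(\theta^{-1}\tau)+\ell(\pi)$.*

*(b) $(W,\theta)\in PS(m)$ and $V\vee\hat\tau=\widehat{W\vee\tau}$.*

*(c) $\delta(V,\pi;\hat\tau)=\delta(V,\pi;\hat\theta)+\delta(W,\theta;\tau)$.*

*Proof.* (a) Let $\tilde\tau\in S_n$ send $e_j$ to $e_{\tau(j)}$ and fix all other points. Then $\hat\tau=\eta\tilde\tau$. With $\sigma=\pi^{-1}\eta$, we get $\pi^{-1}\hat\tau=\sigma\tilde\tau$.

This permutation agrees with $\sigma$ outside $E$, so it has the same cycles avoiding $E$. It sends $e_j$ to $\sigma(e_{\tau(j)})$, and the orbit then follows $\sigma$ until it reaches $E$. Hence $(\sigma\tilde\tau)_E=\sigma_E\tau=\theta^{-1}\tau$. Both claims follow.

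(b) Each block of $V\vee\eta$ is invariant under $\pi$ and $\eta$, hence under $\sigma$. So each block of $W$ is invariant under $\theta$. Since $\eta\le\hat\tau$ as partitions,
$$V\vee\hat\tau=(V\vee\eta)\vee\hat\tau=\widehat{W\vee\tau}.$$

(c) Substitute (a), (b) and $\#\hat\tau=\#\tau$ into (1). This gives
$$\delta(V,\pi;\hat\tau)-\delta(W,\theta;\tau)=n-m+\#\pi-\#\theta-\ell(\pi)-2\#V+2\#W.$$
The right side does not depend on $\tau$. Evaluate the left side at $\tau=\theta$, where $\delta(W,\theta;\theta)=0$. ∎

*Proof of Theorem 2.* For $(W,\theta)\in PS(m)$ put
$$k(W,\theta)=\sum_{C(V,\pi)=(W,\theta)}\hbar^{\delta(V,\pi;\hat\theta)}\kappa(V,\pi)[a].$$
For every $(U,\tau)\in PS(m)$, the definition of the moments gives $\varphi(U,\tau)[A]=\varphi(\hat U,\hat\tau)[a]$. Expand the right side by (4), and group the terms by their contraction. By Lemma 3.1(b) and (c),
$$
\varphi(U,\tau)[A]=\sum_{V\vee\hat\tau=\hat U}\hbar^{\delta(V,\pi;\hat\tau)}\kappa(V,\pi)[a]
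=\sum_{\substack{(W,\theta)\in PS(m)\\W\vee\tau=U}}\hbar^{\delta(W,\theta;\tau)}k(W,\theta).
$$
So $k$ solves the system (4) for $A_1,\dots,A_m$. By Lemma 2.2, $k(W,\tau)=\kappa(W,\tau)[A]$.

It remains to identify the index set. By Lemma 3.1(a), $\pi^{-1}\hat\tau$ separates $E$ exactly when the permutation in $C(V,\pi)$ is $\tau$. In that case (b) gives $V\vee\hat\tau=V\vee\eta$. Thus the index set of (2) is $C^{-1}(W,\tau)$, and the right side of (2) is $k(W,\tau)$. ∎

*Proof of Theorem 1.* Extend the space as in Remark 2.3. Then take $W=1_m$ and $\hbar=0$ in (2). ∎

The proof also gives a form of the formula whose exponent does not involve $\tau$.

**Corollary 3.2.** *For every $(W,\tau)\in PS(m)$,*
$$\kappa(W,\tau)[A]=\sum_{\substack{V\vee\eta=\hat W\\ (\pi^{-1}\eta)_E=\tau^{-1}}}\hbar^{\delta(V,\pi;\eta)}\kappa(V,\pi)[a].$$

*Proof.* The index set is again $C^{-1}(W,\tau)$. By (1), $\delta(W,\tau;\mathrm{id})=0$. So on this set, Lemma 3.1(c) gives $\delta(V,\pi;\eta)=\delta(V,\pi;\hat\tau)$. ∎

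For a single product, (2) becomes a cut-and-join recursion. Write $\kappa(u_1;\dots;u_r)$ for the cumulant of order $r$ whose cycles carry the lists of entries $u_1,\dots,u_r$. For a set $J$ of indices, write $u_J=(u_j)_{j\in J}$.

**Corollary 3.3.** *Let $x=(x_1,\dots,x_k)$, $k\ge0$, and let $R$ be a finite index set. Then*
$$
\begin{aligned}
\kappa(ab,x;u_R)={}&\kappa(a,b,x;u_R)+\sum_{j\in R}\sum_{y}\kappa(a,y,b,x;u_{R\setminus\{j\}})\\
&+\sum_{i=0}^k\sum_{J\subseteq R}\kappa(b,x_1,\dots,x_i;u_J)\,\kappa(a,x_{i+1},\dots,x_k;u_{R\setminus J})\\
&+\hbar^2\sum_{i=0}^k\kappa(b,x_1,\dots,x_i;\ a,x_{i+1},\dots,x_k;\ u_R),
\end{aligned}
$$
*where $y$ runs over the cyclic rotations of $u_j$, one for each starting position.*

*Proof.* Put $a,b$ at positions $1,2$, so that $E=[n]\setminus\{1\}$. The permutations separating $E$ are the identity and the transpositions $(1\,e)$. Hence $\pi=\hat\tau$ or $\pi=\hat\tau\,(1\,e)$. The condition $V\vee\eta=1_n$ says that either $V=1_n$, or $V$ has two blocks and separates $1$ from $2$.

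The choice $\pi=\hat\tau$ gives the first term. If $e$ lies in another cycle of $\hat\tau$, two cycles are joined, $V=1_n$, and the defect is $0$. This gives the second term.

If $e$ lies in the cycle of $1$, that cycle is cut into two cycles, containing $1$ and $2$ respectively. By (1), the defect is $0$ if $\#V=2$ and $2$ if $\#V=1$. This gives the last two terms. ∎

## 4. Arbitrary contractions at finite size

### 4.1 Definitions

Let $I$ be a finite set. Each $i\in I$ has a finite, possibly empty, set of *legs*, and each leg has a *colour*. Each colour $c$ has a parameter $N_c$ and a type U, O or S. Legs of type U also carry a sign.

A *wiring* of a set of legs is a partition of it into monochromatic blocks, subject to these rules:

- blocks of type U are pairs of legs of opposite signs;
- blocks of type O are pairs;
- blocks of type S are unrestricted.

The three types correspond to the unitary, orthogonal and permutation groups.

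A wiring of $J\subseteq I$ is a wiring of all legs of the elements of $J$. We regard $J$ as part of its data. Such a wiring $p$ divides $J$ into connected components, which form a partition $[p]$. For two wirings of $J$ put
$$\langle p,q\rangle=\prod_{B\in p\vee q}N_{\mathrm{colour}(B)}.$$

*Moment data* consist of a scalar $M(q)$ for each wiring $q$ of each nonempty $J\subseteq I$. The scalars and the parameters $N_c$ lie in a field. We assume that the Gram matrices $(\langle p,q\rangle)_{p,q}$ are invertible.

Define $K(p)$, and then the *cumulants* $\mathcal K(V,p)$ for partitions $V\ge[p]$ of $J$, by
$$
M(q)=\sum_p\langle p,q\rangle K(p),\qquad
\prod_{B\in V}K(p|_B)=\sum_{[p]\le V'\le V}\mathcal K(V',p).\tag{5}
$$
The second relation determines $\mathcal K$ by Möbius inversion.

The main example is a family of random tensors $(a_i)_{i\in I}$ with finite moments. Each leg of colour $c$ carries an index in $[N_c]$. We set $M(q)=\mathbb E\operatorname{Tr}_q(a)$, where $\operatorname{Tr}_q(a)$ sums the product of the entries over all index assignments that are constant on the blocks of $q$.

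In this example the Gram matrices are invertible once $N_c$ is at least the number of blocks of colour $c$ in any wiring. Indeed, $\langle p,q\rangle$ is the scalar product of the indicator functions of the assignments constant on $p$ and on $q$. These functions are linearly independent, because evaluating them on assignments whose level sets in each colour are exactly the blocks of a wiring gives a unitriangular matrix.

Definition (5) follows the finite-size cumulants of [CC, CMSS, G, R] for matrices and of [CGL] for tensors.

### 4.2 The contraction formula

Let $T=\{T_1,\dots,T_m\}$ be any partition of $I$, and define $\hat W$ as before. Let $\rho$ be a wiring of *some* of the legs, each block of which lies within one group $T_j$. The remaining legs are called *free*.

Let $A_j$ be the contraction of the tensors of $T_j$ along $\rho$. Its legs are the free legs of $T_j$. The moment data of the two families are related by
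$$M^A(q)=M^a(q\cup\rho),\tag{6}$$
with $\rho$ restricted to the groups involved. For abstract moment data, (6) is the definition of $M^A$. We assume invertible Gram matrices for both families.

For a wiring $p$ of $I$, consider the partition $p\vee\rho$ of all the legs.

- Let $p/\rho$ be its restriction to the free legs.
- Let $\omega(p)$ be the product of $N_{\mathrm{colour}(B)}$ over its blocks $B$ that contain no free leg.

The partition $p/\rho$ is a wiring. For type S this is clear. For types U and O, a block of $p\vee\rho$ containing a free leg is a path that alternates between $p$ and $\rho$, starting and ending with $p$. Its free legs are its two ends. The path has odd length, so in type U the ends have opposite signs.

**Theorem 3.** *For every wiring $w$ of the free legs and every partition $W\ge[w]$ of $[m]$,*
$$
\mathcal K^A(W,w)=\sum_{\substack{p:\ p/\rho=w}}\ \sum_{\substack{V\ge[p]\\ V\vee T=\hat W}}\omega(p)\,\mathcal K^a(V,p).\tag{7}
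$$

*Proof.* Let $q$ be a wiring of the free legs. Joining $p\vee\rho$ with $q$ leaves the blocks without free legs unchanged. It merges the other blocks according to $(p/\rho)\vee q$. Hence
$$\langle p,q\cup\rho\rangle=\omega(p)\,\langle p/\rho,q\rangle .$$
By (5) and (6),
$$M^A(q)=\sum_w\langle w,q\rangle\sum_{p/\rho=w}\omega(p)K^a(p).$$
Invertibility of the Gram matrix gives
$$K^A(w)=\sum_{p/\rho=w}\omega(p)K^a(p).\tag{8}$$
The same identity holds for every subfamily of the $A_j$.

Fix $W'\ge[w]$. Multiply (8) over the blocks of $W'$, and use (5):
$$
\prod_{B\in W'}K^A(w|_B)
=\sum_{\substack{p/\rho=w\\ [p]\le\hat W'}}\omega(p)\prod_{B\in\hat W'}K^a(p|_B)
=\sum_{p/\rho=w}\ \sum_{[p]\le V\le\hat W'}\omega(p)\,\mathcal K^a(V,p).
$$
For $V\ge[p]$, define $W$ by $\hat W=V\vee T$. Each block of $p\vee\rho$ lies within a block of $V\vee T$, so $W\ge[w]$. Also, $V\le\hat W'$ if and only if $W\le W'$.

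The last expression is therefore the sum of the right side of (7) over $[w]\le W\le W'$. This holds for every $W'$, so Möbius inversion proves (7). ∎

We record three special cases.

**No legs.** Here the $a_i$ are scalar random variables, and $\mathcal K(V,\varnothing)$ is a product of classical cumulants. Formula (7) is then the Leonov–Shiryaev formula. The Möbius inversion above is the standard proof of that formula.

**All legs contracted.** For $U\ge[q]$, define the connected moments $\Phi(U,q)$ by
$$\prod_{B\in U}M(q|_B)=\sum_{[q]\le U'\le U}\Phi(U',q).$$
Taking $T=[q]$ and $\rho=q$ in (7) gives
$$\Phi(U,q)=\sum_{V\vee[q]=U}\langle p,q\rangle\,\mathcal K(V,p).\tag{9}$$

**Products of operators on $\mathbb C^{N_1}\otimes\dots\otimes\mathbb C^{N_D}$.** Give each $a_i$ a row leg $i^-$ and a column leg $i^+$ in each of $D$ colours of type U. A wiring is then a tuple $\boldsymbol\pi\in S_n^D$, with pairs $\{i^+,\pi_c(i)^-\}$ in colour $c$. The products $A_j$ of Section 1 arise from taking, in each colour,
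$$\rho=\big\{\{i^+,(i+1)^-\}:i\notin E\big\}.\tag{10}$$
The path of colour $c$ starting at $f_j^-$ follows the orbit of $e_j$ under $\pi_c^{-1}\eta$ until its first return to $E$. So, colour by colour, $p/\rho$ is the permutation $\theta$ of Section 3, and $\omega(p)=\prod_cN_c^{\ell(\pi_c)}$. By Lemma 3.1(a), whenever all $N_c\ge n$,
$$
\mathcal K^A(W,\boldsymbol\tau)=\sum_{\substack{(V,\boldsymbol\pi):\ V\vee\eta=\hat W\\ \text{each }\pi_c^{-1}\hat\tau_c\text{ separates }E}}\ \prod_{c=1}^D N_c^{\#(\pi_c^{-1}\hat\tau_c)-m}\ \mathcal K^a(V,\boldsymbol\pi).
$$
For $D=1$ this is an exact finite-$N$ form of Theorem 2. It requires no independence, invariance or limiting distribution.

## 5. The real case

A *real $\hbar$-space* is an $\hbar$-space with a linear involution $a\mapsto a^t$ satisfying $(ab)^t=b^ta^t$, such that each $\varphi_r$ is unchanged when one argument is transposed.

Give each $i\in[n]$ two legs $i^-,i^+$ of a single colour of type O. A wiring is now any pairing of the $2n$ legs. The union of two pairings $p,q$ is a collection of loops, and we write $L(p,q)$ for their number. Let $\epsilon$ be the pairing with pairs $\{i^-,i^+\}$.

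The blocks of $[q]$ correspond to the loops of $q\cup\epsilon$. Each such loop determines a word: travel around it, writing $a_i$ when $\epsilon$ is crossed from $i^-$ to $i^+$, and $a_i^t$ when it is crossed in the other direction. The word is defined up to rotation and transposition. Using these words in place of the $a_c$ defines $\varphi(U,q)[a]$ for $U\ge[q]$.

For $V\ge[p]$, put
$$
|(V,p)|=n+\#[p]-2\#V,\qquad
\delta(V,p;q)=|(V,p)|+n-L(p,q)-|(V\vee[q],q)|.
$$
For pairings that come from permutations, this agrees with (1).

The defect is still nonnegative, although it may be odd. To see this, decompose it as in (3), with $\pi,\gamma,\#(\pi^{-1}\gamma)$ replaced by $[p],[q],L(p,q)$. The second bracket is again a cycle rank.

For the first bracket, take the cubic graph $p\cup q\cup\epsilon$ and glue a disc into each loop formed by two of the three pairings. The result is a closed surface with $\#([p]\vee[q])$ components and Euler characteristic
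$$-n+\#[p]+\#[q]+L(p,q).$$
Each component has Euler characteristic at most $2$, so the first bracket is nonnegative.

Define the *real cumulants* by
$$\varphi(U,q)[a]=\sum_{V\vee[q]=U}\hbar^{\delta(V,p;q)}\kappa^{\mathbb R}(V,p)[a].\tag{11}$$
We have $L(p,q)\le n$, with equality only for $p=q$. So the proof of Lemma 2.2 gives a unique solution.

The proof below shows that these are rescaled orthogonal matrix cumulants, the construction used by Redelmeier [R] for real cumulants of higher order. First order modulo $\hbar^2$ is the real infinitesimal setting of [CM].

Let $\rho$ be as in (10), and identify the legs of $A_j$ with $f_j^-$ and $e_j^+$. For a pairing $w$ of these $2m$ legs, put $\hat w=w\cup\rho$.

**Theorem 4.** *For every such pairing $w$ and every $W\ge[w]$,*
$$\kappa^{\mathbb R}(W,w)[A]=\sum_{(V,p)}\hbar^{\delta(V,p;\hat w)}\,\kappa^{\mathbb R}(V,p)[a].$$
*The sum is over the pairs with $V\ge[p]$ and $V\vee[\hat w]=\hat W$ such that no loop of $p\cup\hat w$ contains two pairs of $w$.*

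*Proof.* Work over $\mathbb C((\hbar))$ with $N=1/\hbar$. The Gram matrix of a set $J$ is $N^{|J|}(\mathrm{Id}+O(\hbar))$, so it is invertible.

For each subfamily, set
$$\Phi(U,q)=\hbar^{\#[q]-2\#U}\varphi(U,q),\qquad M(q)=\sum_{U\ge[q]}\Phi(U,q).$$
Since $\Phi$ is multiplicative over the blocks of $U$, it is the family of connected moments of $M$. Comparing (9) with (11), and using uniqueness, gives
$$\mathcal K(V,p)=\hbar^{|(V,p)|}\kappa^{\mathbb R}(V,p).\tag{12}$$
This holds for both families $a$ and $A$.

Transposition reverses products, so $\varphi(U,w)[A]=\varphi(\hat U,\hat w)[a]$. Also $[\hat w]=\widehat{[w]}$. Hence (6) holds and Theorem 3 applies.

The loops of $p\cup\hat w$ that contain a pair of $w$ correspond to the loops of $(p/\rho)\cup w$. Therefore $p/\rho=w$ if and only if the $m$ pairs of $w$ lie on distinct loops of $p\cup\hat w$.

In that case $\omega(p)=\hbar^{m-L(p,\hat w)}$. Moreover $T\le[\hat w]\le V\vee T$, so $V\vee T=V\vee[\hat w]$. Thus (7) has the stated index set.

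By (12), the exponent of $\hbar$ attached to $(V,p)$ is
$$|(V,p)|+m-L(p,\hat w)-|(W,w)|.$$
This equals $\delta(V,p;\hat w)$, because $|(\hat W,\hat w)|=|(W,w)|+n-m$. ∎

## 6. Applications

We return to the complex cumulants of Section 2.

### 6.1 Polynomials in GUE variables

A family $(s_i)$ is a *GUE family* if its only nonzero cumulants $\kappa(1_n,\pi)$ are $\kappa_2(s_i,s_i)=1$. For such a family, (4) is the usual genus expansion for independent normalized GUE matrices. At $\hbar=0$ the $s_i$ are free semicircular variables of all orders.

In [AMS] it is shown that the third order cumulants of $s^2$ vanish. The next theorem gives the exact vanishing range for every power, order and genus.

**Theorem 5.** *Let $g\ge0$ be an integer, and let $m=m_1+\dots+m_r$ with all $m_i\ge1$.*

*(i) Let $P_1,\dots,P_m$ be polynomials in a GUE family, without constant terms, with $\deg P_j\le d_j$. Then*
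$$\kappa^{(g)}_{m_1,\dots,m_r}(P_1,\dots,P_m)=0\qquad\text{whenever}\qquad 2g-2+r>\tfrac12\sum_j(d_j-2).$$

*(ii) For one GUE variable $s$ and $d\ge1$, the number $\kappa^{(g)}_{m_1,\dots,m_r}(s^d,\dots,s^d)$ is a nonnegative integer. It is positive if and only if $dm$ is even and $2g-2+r\le m(d-2)/2$.*

In particular, for quadratic polynomials only $(g,r)=(0,1)$ and $(0,2)$ can contribute.

*Proof.* Let $\tau=\gamma_{m_1,\dots,m_r}$.

(i) We extend the cycle count used in [AMS] for $s^2$. By multilinearity, assume that the $P_j$ are monomials of total degree $n\le\sum d_j$. In a nonzero term of (2), $\pi$ is a pairing and $V$ is its partition into cycles. Separation forces $\#(\pi^{-1}\hat\tau)\ge m$. A term of genus $g$ therefore satisfies
$$2g=\tfrac n2+2-r-\#(\pi^{-1}\hat\tau)\le\tfrac n2+2-r-m.$$
This proves (i).

(ii) We use Corollary 3.2. A pairing $\pi$ with $\pi\vee\eta=1_{dm}$ defines a connected ribbon graph. Its vertices are the cycles of $\eta$, its edges are the pairs of $\pi$, and its faces are the cycles of $\pi^{-1}\eta$. Here a point $i$ of a face represents the corner between the half-edges $i$ and $\eta(i)$.

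By Euler's formula, the defect of $\pi$ relative to $\eta$ is twice the genus of this graph. The set $E$ marks one corner at each vertex. So the cumulant counts the labelled graphs of genus $g$ with $(\pi^{-1}\eta)_E=\tau^{-1}$.

Renumbering the vertices conjugates $(\pi^{-1}\eta)_E$. The cumulant is therefore positive exactly when the following object exists:

> A connected $d$-regular ribbon graph of genus $g$ with $m$ vertices and one marked corner at each vertex, in which $r$ distinct faces contain $m_1,\dots,m_r$ marked corners.

The stated conditions are necessary, by (i) and because $\pi$ is a pairing. To prove sufficiency we use two constructions.

*Prescribed degrees.* Let $k_1,\dots,k_v$ be positive integers with sum $2e$, and suppose that $F:=2-2g-v+e\ge1$. We claim that there is a connected ribbon graph of genus $g$ with these degrees. It then has $F$ faces.

If $v\ge2$, then $v\le2v-2\le2e$. So we can choose integers $1\le t_i\le k_i$ with sum $2v-2$, and a plane tree with degrees $t_i$. If $v=1$, take the one-vertex tree. Attach the remaining half-edges to the vertices. They appear in cyclic order around the tree, and their number is
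$$2(e-v+1)=4g+2(F-1).$$
Pair the first $4g$ in consecutive groups of four, each in the crossing pattern $xyxy$. Pair the rest consecutively. Each group of four adds a handle and each remaining pair adds a face. This proves the claim.

*Opening a vertex.* Let $d\ge3$. Replace a vertex of degree $(d-2)k$ by a small $k$-gon (a loop if $k=1$), giving each new vertex $d-2$ consecutive old half-edges. Mark the $k$ inner corners. This creates $k$ vertices of degree $d$ and one new face containing all their marks. The genus is unchanged, and the old faces persist.

Now assume the conditions of (ii), with $d\ge3$. Put
$$h=m(d-2)/2-(2g-2+r),$$
which is a nonnegative integer.

- If $h\ge1$, prescribe $r$ vertices of degrees $(d-2)m_1,\dots,(d-2)m_r$. Then $F=h\ge1$, so the graph exists. Open all its vertices.
- If $h=0$, prescribe $r-1$ vertices of degrees $(d-2)m_1,\dots,(d-2)m_{r-1}$, and $m_r$ vertices of degree $d$. Then $F=h+1=1$. Open the first $r-1$ vertices, and mark any corner at each of the others. These last $m_r$ marks all lie in the unique old face.

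For $d=2$, the conditions say $g=0$ and $r\le2$. Take an $m$-gon on the sphere, with $m_1$ marks inside and the rest outside. For $d=1$, they say $m=2$, $g=0$ and $r=1$. Take a single edge. ∎

### 6.2 $R$-diagonal elements

Let $\mathcal A$ be a $*$-algebra. Two subsets are *free* if all their mixed cumulants $\kappa(1_n,\pi)$ vanish. An element $a$ is *$R$-diagonal* if every cumulant with entries in $\{a,a^*\}$ vanishes unless $a$ and $a^*$ alternate around each cycle.

For $(P,\theta)\in PS(m)$, define $\beta(P,\theta)$ as a product over the blocks of $P$. The factor of a block is the cumulant with one alternating cycle $(a,a^*,\dots,a,a^*)$ of length $2k$ for each $k$-cycle of $\theta$ in that block.

The next proposition extends results of [NS, Lecture 15], [AM] and [AMS] from orders one, two and three. Its first step follows [AMS]. It remains true, with the same proof, if all hypotheses and conclusions are read at $\hbar=0$.

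**Proposition 6.1.** *Let $a$ be $R$-diagonal, and let $\{a,a^*\}$ be free from a $*$-closed set containing $b,b_1,\dots,b_m$. Then $ab$ is $R$-diagonal. Moreover, for $(W,\tau)\in PS(m)$,*
$$\kappa(W,\tau)[aa^*,\dots,aa^*]=\sum_{P\vee\tau=W}\hbar^{\delta(P,\theta;\tau)}\beta(P,\theta),\tag{13}$$
$$\kappa(W,\tau)[ab_1a^*,\dots,ab_ma^*]=\sum_{\substack{P\vee U=W\\ \theta\nu=\tau}}\hbar^{|(P,\theta)|+|(U,\nu)|-|(W,\tau)|}\,\beta(P,\theta)\,\varphi(U,\nu)[b_1,\dots,b_m],\tag{14}$$
*where $(P,\theta)$ and $(U,\nu)$ range over $PS(m)$.*

*Proof.* Expand by (2), with entries $ab$ and $b^*a^*$, or $aa^*$, or $ab_ja^*$. In each case $a$ occurs only at positions $f_j$, and $a^*$ only at positions $e_j$. In a nonzero term, $\pi$ exchanges the set of positions of $a$ with the set of positions of $a^*$.

Suppose that $\hat\tau(e_j)=f_{\tau(j)}$ carries $a$. Then $\pi^{-1}\hat\tau(e_j)$ carries $a^*$, so it lies in $E$. By separation it equals $e_j$. Thus
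$$e_j\text{ carries }a^*\qquad\text{and}\qquad\pi(e_j)=f_{\tau(j)}.\tag{15}$$

*The element $ab$.* By (15), $\tau^{-1}$ maps the entries $ab$ injectively into the entries $b^*a^*$. These two sets have the same size, because $\pi$ exchanges the positions of $a$ and $a^*$. So the entries alternate around every cycle of $\tau$, and $ab$ is $R$-diagonal.

*The terms of (13) and (14).* Here (15) holds for all $j$, and conversely it implies separation. The restriction of $(V,\pi)$ to the positions of $a$ and $a^*$ is encoded bijectively by an element $(P,\theta)\in PS(m)$. Namely, $\pi^2(f_j)=f_{\theta(j)}$, and $P$ is the partition that $V$ induces on the $f_j$. These positions contribute the factor $\beta(P,\theta)$. With $\nu=\theta^{-1}\tau$, we have $\pi^{-1}(e_j)=f_{\nu(j)}$.

*Proof of (13).* The permutation $\pi^{-1}\hat\tau$ fixes each $e_j$ and sends $f_j$ to $f_{\nu(j)}$. So it has $m+\#\nu$ cycles. Also $V\vee\hat\tau=\widehat{P\vee\tau}$. Formula (1) with $n=2m$ now gives $\delta(V,\pi;\hat\tau)=\delta(P,\theta;\tau)$.

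*Proof of (14).* By freeness, the middle positions $z_j=f_j+1$ carry a separate partitioned permutation $(Q,\sigma)\in PS(m)$. It contributes $\kappa(Q,\sigma)[b_1,\dots,b_m]$.

The permutation $\pi^{-1}\hat\tau$ fixes each $e_j$, sends $f_j$ to $z_{\sigma^{-1}(j)}$, and sends $z_j$ to $f_{\nu(j)}$. So it has $m+\#(\sigma^{-1}\nu)$ cycles.

Put $U=Q\vee\nu$. Since $\theta\le P$, we have $P\vee Q\vee\tau=P\vee U$. The condition $V\vee\hat\tau=\hat W$ therefore reads $P\vee U=W$. Formula (1) with $n=3m$ gives
$$\delta(V,\pi;\hat\tau)=\delta(Q,\sigma;\nu)+|(P,\theta)|+|(U,\nu)|-|(W,\tau)|.$$
Summing over all $(Q,\sigma)$ with $Q\vee\nu=U$, and using (4), proves (14). ∎

For example, let $c$ be circular, meaning that its only nonzero cumulants are $\kappa_2(c,c^*)=\kappa_2(c^*,c)=1$. Taking $a=c$ in (14) gives
$$\kappa(W,\tau)[cb_1c^*,\dots,cb_mc^*]=\varphi(W,\tau)[b_1,\dots,b_m]$$
in every order and genus.
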